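# Necessary and Sufficient Conditions for Identifiability of Restricted Latent Class Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restricted latent class models use a design matrix to specify which latent classes are most likely to respond positively to each item. Gu and Xu (2020) gave sufficient conditions on the design for partial and strict identifiability. This work gives necessary and sufficient conditions. A two-parameter model in which every item has at least one identifiable parameter is partially identifiable if and only if its indicator matrix admits no *trade*, a linear identity between subcubes. For DINA and DINO models, trades can be found in time polynomial in the size of the indicator matrix, whereas deciding identifiability from the $Q$-matrix is coNP-hard. For multi-parameter models, we give two elementary conditions that are necessary for every design and sufficient for every conjunctive or disjunctive design under any attribute hierarchy. In the conjunctive case with $K$ attributes and no hierarchy, the shortest identifiable test has $2K+1$ items, where the earlier design conditions require $3K$. Counterexamples show that neither criterion extends to all designs.

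## 1. Introduction and Motivation

Restricted latent class models explain binary responses through an unobserved class, subject to constraints supplied by the practitioner. They are the standard models of cognitive diagnosis, where a $Q$-matrix records the attributes required by each item. Whether the parameters can be recovered depends on this design.

Gu and Xu [6] studied the question through an indicator matrix $\Gamma$. They proved sufficient conditions for $\boldsymbol p$-partial identifiability of two-parameter models and for strict identifiability of multi-parameter models. Outside special cases, a design that fails their conditions remains undecided. This paper makes the following contributions.

1. *Two-parameter models.* If each item has one identifiable parameter, Theorem 3.1 determines exactly which item parameters are identifiable. Corollary 3.1 verifies this hypothesis for broad families of incomplete $Q$-matrices. Theorem 3.2 weakens the earlier sufficient conditions, and Theorem 3.3 shows that no exact test runs in time polynomial in the size of $Q$ unless P = NP.

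2. *Multi-parameter models.* Theorem 4.1 gives a necessary and sufficient condition for every design satisfying the repeated measurement condition of [6]. It also gives one, with no further hypothesis, whenever the columns of $\Gamma$ are closed under intersection or under union.

3. *Limits of the criteria.* Proposition 3.2 and Example 4.1 disprove the extensions of the two criteria to arbitrary $\Gamma$.

Section 2 describes the models and earlier work. Sections 3 and 4 state the results, and Section 5 discusses what remains open. The main proofs are in the Supplement that follows the references.

## 2. Model Setup and Identifiability Issues

### 2.1. Restricted Latent Class Models

Let $\mathcal S=\{1,\dots,J\}$ be the items and $\mathcal A$ a set of $m$ latent classes with proportions $p_\alpha>0$. Write $b(\theta)=(1-\theta,\theta)^\top$. The response vector $\boldsymbol R\in\{0,1\}^J$ has distribution
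$$\sum_{\alpha\in\mathcal A}p_\alpha\bigotimes_{j\in\mathcal S}b(\theta_{j,\alpha}).$$

For each item, the design specifies a nonempty set $\mathcal C_j\subseteq\mathcal A$ of most capable classes. Put $\mathcal C_S=\bigcap_{j\in S}\mathcal C_j$ and $\Gamma_{j,\alpha}=I(\alpha\in\mathcal C_j)$. We identify binary vectors with their supports, so the *column* of class $\alpha$ is the set $x_\alpha=\{j:\alpha\in\mathcal C_j\}$. Let $\Omega$ be the set of distinct columns and $n=|\Omega|$.

The **multi-parameter model** has the parameter space $\mathcal T(\Gamma)$ of [6]. For a designated least capable class $\alpha_0$, it is defined by
$$\theta_{j,\alpha}=c_j\quad(j\in x_\alpha),\qquad \theta_{j,\alpha_0}\le\theta_{j,\alpha}<c_j\quad(j\notin x_\alpha).\tag{2.1}$$
An item in $x_{\alpha_0}$ behaves identically in all classes and can be deleted. We therefore assume $x_{\alpha_0}=\varnothing$.

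The **two-parameter model** is the submodel in which $\theta_{j,\alpha}=\theta_j^1$ for $j\in x_\alpha$ and $\theta_{j,\alpha}=\theta_j^0<\theta_j^1$ otherwise. These parameters are written $\theta_j^+$ and $\theta_j^-$ in [6]. If $\nu_x$ is the total proportion of the classes with column $x$, the distribution is
$$\sum_{x\in\Omega}\nu_x\bigotimes_j b(\theta_j^{x_j}).\tag{2.2}$$

In a *conjunctive* design, $\mathcal A\subseteq\{0,1\}^K$ and $\mathcal C_j=\{\alpha:\alpha\succeq\boldsymbol q_j\}$, where $\boldsymbol q_j\ne\boldsymbol 0$ is the $j$th row of $Q$. In a *disjunctive* design, $\mathcal C_j$ consists of the profiles having at least one attribute of $\boldsymbol q_j$. The corresponding two-parameter models are DINA and DINO. The class space is *saturated* if $\mathcal A=\{0,1\}^K$.

### 2.2. Concept of Identifiability and Existing Works

Two parameter points are *equivalent* if they give the same distribution. A parameter is *identifiable* if it has the same value at any two equivalent points. The model is *strictly identifiable* if all its parameters are identifiable.

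A two-parameter model is *$\boldsymbol p$-partially identifiable* if all $\theta_j^0,\theta_j^1,\nu_x$ are identifiable. The tensors in (2.2) are linearly independent, so this holds exactly when the $2J$ item parameters are identifiable.

Call $j$ a *non-basis item* if $\mathcal C_j\subseteq\mathcal C_h$ for some $h\ne j$. The two-parameter theorem of [6] assumes the following.

- **(C1)** For each $j$ there are disjoint $S^1,S^2\subseteq\mathcal S\setminus\{j\}$ with $\mathcal C_{S^1}\subseteq\mathcal C_j$ and $\mathcal C_{S^2}\subseteq\mathcal C_j$.
- **(C2)** Start with the non-basis items. Add $j$ whenever the current set has subsets $S^+,S^-$ with $\mathcal C_{S^+}\subsetneq\mathcal C_{S^-}$ and $(\mathcal C_{S^-}\setminus\mathcal C_{S^+})\cap\mathcal C_j=\varnothing$. Eventually every item is added.

Say that $S$ *separates* the classes if the traces $x_\alpha\cap S$ are distinct. The strict identifiability theorem of [6] for multi-parameter models assumes the following.

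- **(C3)** There are disjoint separating sets $S_1,S_2$ such that $x\cap S_1\subseteq y\cap S_1$ if and only if $x\cap S_2\subseteq y\cap S_2$, for all columns $x,y$. We write $x\preceq y$ for this order.
- **(C4)** Distinct comparable columns differ outside $S_1\cup S_2$.

For DINA, exact conditions are known for strict identifiability, both with a saturated class space [5] and under attribute hierarchies [7]. They require the classes to have distinct columns. Generic identifiability is studied in [4]. Lin and Xu [13] characterize identifiability of an unknown $Q$ in noiseless Boolean factor models and give conditions for noisy versions.

Model (2.2) is also the basic local independence model of knowledge space theory. That literature provides structural sources of nonidentifiability [8, 15] and a Jacobian test of local identifiability [16].

For multi-parameter models, Xu [18] assumes two identity submatrices in $Q$ and an inequality on the item parameters. A third identity submatrix guarantees that inequality. Culpepper [2] and Lee and Gu [12] relax the identity submatrices using Kruskal's theorem. By Corollary 4.1 below, such relaxations cannot hold on all of $\mathcal T(\Gamma)$. For instance, [12] assumes that an item's response distribution differs across all configurations of its attributes, which excludes DINA items with several attributes.

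Our proofs use the device, from [18, 19], of subtracting item parameters from the responses in order to annihilate chosen classes.

## 3. Identifiability Results for Two-Parameter Models

### 3.1. Partial Identifiability

Call $(j,\epsilon)\in\mathcal S\times\{0,1\}$ a *level*. It indexes the parameter $\theta_j^\epsilon$. For a set $A$ of levels and a column $x$, define
$$F_A(x)=\{z\in\{0,1\}^J:\ z_j=x_j\text{ whenever }(j,x_j)\notin A\}.$$
This is the subcube obtained by freeing those coordinates of $x$ whose levels lie in $A$.

**Definition 3.1.** Let $A,B$ be disjoint sets of levels, not both empty, such that $A\cup B$ contains at most one level of each item. The pair $(A,B)$ is a *trade* if there are positive numbers $u_x,v_x$ such that
$$\sum_{x\in\Omega}u_x\,\mathbf 1_{F_A(x)}=\sum_{x\in\Omega}v_x\,\mathbf 1_{F_B(x)}.\tag{3.1}$$

The name is borrowed from design theory. Equation (3.1) is linear, has coefficients $0$ and $1$, and contains no item parameters. Trades with a single level are the forward and backward graded structures of [15]. We use the following condition, which is clearly necessary for $\boldsymbol p$-partial identifiability.

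- **(H)** For each item $j$, at least one of $\theta_j^0,\theta_j^1$ is identifiable.

**Theorem 3.1.** *Consider a two-parameter model with an arbitrary $\Gamma$.*

*(a) If $(A,B)$ is a trade, no parameter with level in $A\cup B$ is identifiable.*

*(b) Under (H), an item parameter is identifiable if and only if its level belongs to no trade. In particular, the model is $\boldsymbol p$-partially identifiable if and only if there is no trade.*

*(c) If $\mathcal S\in\Omega$, or if all $\theta_j^1$ are identifiable, the trades can be listed in time polynomial in $J$ and $n$.*

**Example 3.1.** Take the saturated DINA model with rows $10,01,11,11$. Its columns are $\varnothing,\{1\},\{2\},\mathcal S$. The sets $A=\{(1,0)\}$ and $B=\{(2,0)\}$ form a trade with $u=(1,1,2,1)$ and $v=(1,2,1,1)$. This recovers an obstruction found in [5].

The next two results verify (H) from the design. Say that $S$ *determines $T$ at $x$* if every column that agrees with $x$ on $S$ also agrees with it on $T$.

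**Proposition 3.1.** *Let $x\in\Omega$ and $S_1,S_2\subseteq\mathcal S\setminus\{j\}$. Suppose that $S_1$ determines $S_2$ at $x$ and $S_2$ determines $\{j\}$ at $x$. If $\theta_h^{1-x_h}$ is identifiable for all $h\in S_1\cap S_2$, then $\theta_j^{x_j}$ is identifiable.*

Now assume $\mathcal S\in\Omega$, which holds in every conjunctive or disjunctive design with $\boldsymbol 1\in\mathcal A$. Say that $S$ *resolves* an item $j\notin S$ if there is an item $h\ne j$ such that

1. every column containing $S\cup\{j\}$ contains $h$;
2. some column contains $S$ but not $h$;
3. $\mathcal S$ is the only column containing $\mathcal S\setminus\{j,h\}$.

Starting from the empty set, repeatedly add any item that is resolved by a subset of the current set. Let $S^*$ be the final set.

**Theorem 3.2.** *Suppose $\mathcal S\in\Omega$.*

*(a) For $j\in S^*$, the parameter $\theta_j^0$ is identifiable. If $S^*=\mathcal S$, the model is $\boldsymbol p$-partially identifiable.*

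*(b) If $\mathcal S$ is the only column containing $S^*$, then (H) holds.*

*(c) Conditions (C1) and (C2) imply $S^*=\mathcal S$.*

**Remark 3.1.** Theorem 3.1 of [6] is stated without the assumption $\mathcal S\in\Omega$, but some proviso is needed. Take the columns $\varnothing,\{1,2\},\{1,2,3\},\{4,5,6\}$. All items are non-basis, so (C2) holds. Condition (C1) holds, for item 3 vacuously through $\{1,4\}$ and $\{2,5\}$. Yet $(\{(3,1)\},\varnothing)$ is a trade.

For this reason we do not use the assertion in [6] that (C1) identifies every $\theta_j^1$. Proposition 3.1 proves that assertion when the sets in (C1) satisfy $\varnothing\ne\mathcal C_{S^1}\subseteq\mathcal C_{S^2}$.

### 3.2. Results for $Q$-Restricted Models

None of the conditions in the next corollary requires a single-attribute item.

**Corollary 3.1.** *Consider a saturated DINA or DINO model whose $Q$-matrix satisfies one of the following.*

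*(a) Each attribute is required by at least three items, including an item $j$ with $\boldsymbol q_j\succeq\boldsymbol q_h$ for some $h\ne j$.*

*(b) Each attribute is required by more than $2+\log_2K$ items.*

*(c) For some $d$, each item requires at most $d$ attributes and each attribute is required by at least $d+2$ items.*

*Then the model is $\boldsymbol p$-partially identifiable if and only if there is no trade. This can be decided in time polynomial in $J$ and $2^K$.*

The dependence on $K$ cannot be made polynomial unless P = NP.

**Theorem 3.3.** *Given $Q$, deciding whether the saturated DINA model is $\boldsymbol p$-partially identifiable is coNP-hard. This remains true for $Q$ satisfying both (C1) and condition (a) of Corollary 3.1.*

One would like to remove (H) from Theorem 3.1(b). The resulting statement is false, even for DINA with three items per attribute.

**Proposition 3.2.** *Let $J=5$, and let $Q$ have ten attributes, one for each triple of items and required by exactly that triple. The saturated DINA model has no trade, yet none of its item parameters is identifiable.*

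### 3.3. Applications

The following identifiable designs fail (C2).

**Example 3.2.** Take the saturated DINA model with rows $1110,1110,1001,0101,0011$. The procedure in (C2) stops at $\{1,2\}$, because no other item has $\mathcal C_j\subseteq\mathcal C_1$. However, $\varnothing$ resolves items 1 and 2, and $\{1\}$ resolves each of the items $3,4,5$, with another of these three as $h$. Theorem 3.2 gives $\boldsymbol p$-partial identifiability.

**Example 3.3.** For $K\ge5$, take the saturated DINA model with one item for each pair of attributes. There are no non-basis items, so the procedure in (C2) never starts. Corollary 3.1(c) applies with $d=2$, and its proof identifies all $\theta_j^1$. Hence a trade must have the form $A=P\times\{0\}$, $B=N\times\{0\}$.

Every subset of $P$ or $N$ is then a column, by (A.1) in the Supplement. No column has exactly two items, so $|P|,|N|\le1$. By symmetry suppose $P=\{j\}$, and take $h\notin P\cup N$. The left side of (3.1) is positive at $\{j,h\}$ and the right side is zero. Thus there is no trade, and the model is $\boldsymbol p$-partially identifiable.

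## 4. Identifiability Results for Multi-Parameter Models

### 4.1. Strict Identifiability

In this section identifiability refers to $\mathcal T(\Gamma)$. We use two conditions.

- **(M1)** For any distinct classes $\alpha,\alpha'$, at least one of $x_\alpha\setminus x_{\alpha'}$ and $x_{\alpha'}\setminus x_\alpha$ has two or more items.
- **(M2)** For each item $j$ there is a column $x\ni j$ such that no set $x\setminus\{i,j\}$ with $i\in x\setminus\{j\}$ is a column.

Condition (M1) says that the columns form a code correcting one asymmetric error [17].

**Theorem 4.1.** *(a) For every $\Gamma$, conditions (M1) and (M2) are necessary for strict identifiability.*

*(b) If (C3) holds, the model is strictly identifiable if and only if (M2) holds.*

*(c) If $\Omega$ is closed under intersection or under union, the model is strictly identifiable if and only if (M1) and (M2) hold.*

Under (C3) and (C4), distinct nested columns differ in at least three items, which implies (M2). Part (b) therefore contains Theorem 4.1 of [6] and gives the exact replacement for (C4).

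The proof rests on the next result, which applies to every $\Gamma$. Let $r(U)$ be the number of distinct traces $x\cap U$ with $x\in\Omega$.

**Proposition 4.1.** *(a) The model is strictly identifiable if and only if (M1) holds and every $c_j$ is identifiable.*

*(b) The parameter $c_j$ is identifiable if there are disjoint $U_1,U_2\subseteq\mathcal S\setminus\{j\}$ with*
$$r(U_1)+r(U_2)+|\mathcal C_j|\ge2m+1.\tag{4.1}$$

Inequality (4.1) resembles Kruskal's condition [11], but involves only the design. The next example shows that $2m+1$ cannot be lowered and that (M1) and (M2) do not suffice for all $\Gamma$.

**Example 4.1.** Let the columns be the 16 words of the binary code with generator matrix $(I_4\mid\boldsymbol 1\boldsymbol 1^\top-I_4)$. This extended Hamming code is self-dual, contains $\boldsymbol 1$, and has minimum distance four [14]. Hence (M1) and (M2) hold.

Put $f=b(1/2)$ and $e=\frac13b(1/4)$, so that $f+e=\frac43b(7/16)$ and $f-e=\frac23b(5/8)$. Orthogonality of characters, as in the MacWilliams identity, gives
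$$\sum_{x\in\Omega}\bigotimes_j\{f+(-1)^{x_j}e\}=16\sum_{z\in\Omega}\bigotimes_j\{z_je+(1-z_j)f\}.$$
The code is closed under complementation. After normalization, the two sides are therefore two-parameter distributions, with $(\theta_j^0,\theta_j^1)=(7/16,5/8)$ and $(1/4,1/2)$ respectively. No $c_j$ is identifiable.

Each half of the items separates the classes, so the agreement of the two orders cannot be dropped from Theorem 4.1(b). Taking $U_1,U_2$ to be the halves with $j$ deleted makes the left side of (4.1) equal to $16+8+8=2m$.

### 4.2. Results for $Q$-Restricted Models

The profiles allowed by an attribute hierarchy include $\boldsymbol 0$ and $\boldsymbol 1$ and are closed under entrywise minimum and maximum. Theorem 4.1(c) thus decides every conjunctive or disjunctive design under every hierarchy. In the conjunctive case it takes the following form.

**Corollary 4.1.** *Consider a conjunctive design in which $\mathcal A$ contains $\boldsymbol 0$ and $\boldsymbol 1$ and is closed under entrywise minimum. The model is strictly identifiable if and only if the columns of any two classes differ in at least two items and the column of every class other than $\boldsymbol 1$ omits at least three items.*

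*For saturated $\mathcal A$, this holds if and only if $Q$ contains two disjoint copies of $I_K$ and each attribute is required by at least three items.*

In the saturated case, two copies of $I_K$ and one all-one row thus form a shortest identifiable test, with $2K+1$ items. Conditions (C3) and (C4) require three copies of $I_K$, since they must distinguish $\boldsymbol 0$ from each single-attribute profile three times. Our sufficiency statement passes to every submodel of $\mathcal T(\Gamma)$, including GDINA [3] under (2.1), with no exceptional parameter values.

## 5. Discussion

The results decide $\boldsymbol p$-partial identifiability under (H), and strict identifiability of the multi-parameter model under (C3) or a closure property. We have not obtained a combinatorial criterion for all remaining designs. When both parameters of an item change, the four response probabilities have a cross-ratio that cannot be removed by rescaling. The analogue of (3.1) then depends on real parameters, and Proposition 3.2 and Example 4.1 show that such solutions occur.

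The necessity statements of Section 4 concern the whole space $\mathcal T(\Gamma)$. A submodel can be identifiable under weaker conditions, as DINA is. We do not determine the exact condition for GDINA.

---

# Supplement

When two equivalent parameter points are compared, bars denote the second.

## Section A: Proofs of the Results in Section 3

**Proof of Theorem 3.1.**

*Part (a).* Put $\eta^0=1/4$ and $\eta^1=3/4$. Set $\theta_j^\epsilon=1/2$ for $(j,\epsilon)\in A$ and $\theta_j^\epsilon=\eta^\epsilon$ otherwise. Define $\bar\theta$ in the same way from $B$. Since $b(1/2)$ is the average of $b(\eta^0)$ and $b(\eta^1)$,
$$\bigotimes_jb(\theta_j^{x_j})=\frac1{|F_A(x)|}\sum_{z\in F_A(x)}\bigotimes_jb(\eta^{z_j}).$$
Summing (3.1) over the cube gives $M:=\sum_xu_x|F_A(x)|=\sum_xv_x|F_B(x)|$. Set $\nu_x=u_x|F_A(x)|/M$ and $\bar\nu_x=v_x|F_B(x)|/M$. By (3.1) the two points are equivalent, and their item parameters differ exactly on $A\cup B$.

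*Part (b).* Take equivalent points with different item parameters. By (H), they differ in at most one level of each item. Put
$$\eta_j^0=\min(\theta_j^0,\bar\theta_j^0),\qquad \eta_j^1=\max(\theta_j^1,\bar\theta_j^1).$$
Let $A$ consist of the levels with $\theta_j^\epsilon\ne\eta_j^\epsilon$, and $B$ of those with $\bar\theta_j^\epsilon\ne\eta_j^\epsilon$. These sets partition the levels at which the points differ.

Each of the four parameters of item $j$ equals its endpoint $\eta_j^\epsilon$, with at most one exception $\tau_j$, and $\eta_j^0<\tau_j<\eta_j^1$. Choose positive multiples $f_j^\epsilon$ of $b(\eta_j^\epsilon)$, scaled so that $b(\tau_j)=f_j^0+f_j^1$ when $\tau_j$ exists.

The tensors $f_z=\bigotimes_jf_j^{z_j}$ form a basis. The term of $x$ in (2.2) is a positive multiple of $\sum_{z\in F_A(x)}f_z$ at the first point, and of $\sum_{z\in F_B(x)}f_z$ at the second. Comparing coefficients gives (3.1). Together with (a), this proves (b).

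*Part (c).* For a trade, write $A^\epsilon=\{j:(j,\epsilon)\in A\}$ and define $B^\epsilon$ similarly. These four sets are disjoint. Any $W\subseteq A^0$ lies in $F_A(\varnothing)$, so by (3.1) it lies in some $F_B(x)$. Since $W\cap B^0=\varnothing$, this gives
$$W\subseteq x\subseteq W\cup B^1\quad\text{for some }x\in\Omega.\tag{A.1}$$
In particular $W=x\cap A^0$, so $|A^0|\le\log_2n$. Likewise $|B^0|\le\log_2 n$.

If all $\theta_j^1$ are identifiable, then $A^1=B^1=\varnothing$ by (a). Hence $A^0$ and $B^0$ are columns, and there are at most $n^2$ candidates.

If $\mathcal S\in\Omega$, the same argument applied to complements gives $|A^1|,|B^1|\le\log_2n$. By (A.1), $A^0$ lies in a column of size at most $2\log_2n$, which leaves at most $n^3$ choices. The other three sets are treated alike, using complements of columns for $A^1$ and $B^1$.

For a candidate obeying these size bounds, each subcube has at most $n^2$ points. Thus (3.1) has at most $2n^3$ nontrivial equations. By homogeneity we may require $u_x,v_x\ge1$, and feasibility of this linear program is decidable in polynomial time [9]. ∎

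**Proof of Proposition 3.1.** For equivalent points, $E R_h$ lies strictly between $\theta_h^0$ and $\theta_h^1$, and strictly between $\bar\theta_h^0$ and $\bar\theta_h^1$. Hence $\theta_h^\epsilon\ne\bar\theta_h^{1-\epsilon}$. Define
$$Y=\prod_{h\in S_1}(R_h-\theta_h^{1-x_h})\prod_{h\in S_2\setminus S_1}(R_h-\bar\theta_h^{1-x_h}).$$

At the first point, only columns agreeing with $x$ on $S_1$ contribute to $EY$ or $E(YR_j)$. These columns also agree with $x$ on $S_2\cup\{j\}$, and they all give $Y$ the same nonzero conditional mean. Therefore $EY\ne0$ and $E(YR_j)=\theta_j^{x_j}EY$.

By the hypothesis on $S_1\cap S_2$, the factor of $Y$ for every $h\in S_2$ is $R_h-\bar\theta_h^{1-x_h}$. So at the second point, only columns agreeing with $x$ on $S_2$ contribute, and $E(YR_j)=\bar\theta_j^{x_j}EY$. Dividing by $EY$ completes the proof. ∎

**Proof of Theorem 3.2.**

*Part (a).* Suppose $S$ resolves $j$ through $h$ and, inductively, that $\theta_k^0$ is identifiable for $k\in S$. Property 2 gives $h\notin S$. Apply Proposition 3.1 twice.

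- With $x=\mathcal S$, $S_1=\mathcal S\setminus\{j,h\}$ and $S_2=S\cup\{j\}$, it identifies $\theta_h^1$.
- With $x$ the column in property 2 and $S_1=S_2=S\cup\{h\}$, it identifies $\theta_j^0$.

If $S^*=\mathcal S$, property 3 allows a further application for each $j$, with $x=\mathcal S$ and $S_1=S_2=\mathcal S\setminus\{j\}$. This identifies $\theta_j^1$.

*Part (b).* For $j\notin S^*$, take $x=\mathcal S$ and $S_1=S_2=S^*$ to identify $\theta_j^1$.

*Part (c).* One of the two sets that (C1) provides for $j$ avoids $h$. So a column containing $\mathcal S\setminus\{j,h\}$ contains $j$, and similarly $h$. Property 3 therefore holds for all pairs, and every non-basis item is resolved by $\varnothing$.

If (C2) adds $j$ through $S^+,S^-$, choose $h\in S^+$ with $\mathcal C_{S^-}\not\subseteq\mathcal C_h$. Since $\mathcal C_{S^-}\cap\mathcal C_j\subseteq\mathcal C_{S^+}\subseteq\mathcal C_h$, the set $S^-$ resolves $j$. ∎

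**Proof of Corollary 3.1.** Complementing responses and profiles exchanges DINA and DINO [1] and takes trades to trades. By Theorem 3.1, it suffices to verify (H) for DINA.

Under (a), every column other than $\mathcal S$ omits at least three items. Property 3 thus always holds, and $S^*$ contains the non-basis items. These cover all attributes, so Theorem 3.2(b) applies.

Under (b), fix $j$ and assign each other item independently and uniformly to $S_1$ or $S_2$. An attribute required by $s$ items is missed by one of the two sets with probability at most $2^{2-s}<1/K$. Hence some assignment makes both sets cover all attributes.

Under (c), fix $j$ and choose at most $d$ other items that cover its attributes. Call this set $S_2$. Then $S_1=\mathcal S\setminus(S_2\cup\{j\})$ covers all attributes.

In the last two cases, Proposition 3.1 with $x=\mathcal S$ identifies $\theta_j^1$. ∎

**Proof of Theorem 3.3.**

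*Step 1: a coloring problem.* Given a hypergraph on $V$, call a pair of disjoint sets $P,N\subseteq V$, not both empty, *balanced* if every edge meets both or neither. This is a sign-solvability problem of the kind studied in [10]. We reduce 3-SAT to it.

Take vertices $t,f$, and vertices $y,\neg y,y'$ for each variable $y$. The edges are
$$\{t,f\},\quad\{y,\neg y\},\quad\{\neg y,y'\},\quad\{y,y',t,f\},$$
together with the literal set of each clause with $f$ added.

A satisfying assignment gives a balanced pair: $P$ contains $t$, the true literals, and $y'$ for each true $y$, and $N=V\setminus P$. Conversely, in a balanced pair $y$ and $y'$ are both in $P$, both in $N$, or both uncolored. If $f$ were uncolored, then $t$ would be too, and the edges $\{y,y',t,f\}$ would leave every vertex uncolored. So we may assume $f\in N$. Each clause then has a literal in $P$, and $P$ contains no complementary literals. The formula is therefore satisfiable.

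*Step 2: the design.* The items are the vertices, together with a set $L_C$ of two new *labels* for each edge $C$. The attributes are indexed by the sets
$$M=V\qquad\text{and}\qquad M=(V\setminus\{i,h\})\cup L_C\quad(i\in C,\ h\in V).$$
Attribute $M$ is required by the items outside $M$. This $Q$ has polynomial size. The column of a profile is the intersection of the sets $M$ whose attributes it lacks, so
$$\Omega=\{\mathcal S\}\cup2^V\cup\{W\cup L_C:\ W\subseteq V,\ C\not\subseteq W\}.$$

There are at least four edges. The two labels of an edge have equal rows, so condition (a) of Corollary 3.1 holds. Any two labels from different edges lie together only in the column $\mathcal S$. Each item is avoided by two disjoint pairs of this kind, which gives (C1) and, by Proposition 3.1, identifies all $\theta_j^1$. Theorem 3.2(a) identifies $\theta_j^0$ for the labels. Every trade thus has the form $(P\times\{0\},N\times\{0\})$ with $P,N\subseteq V$.

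*Step 3: the trades are the balanced pairs.* Define
$$(U_Pw)(z)=\sum_{z\setminus P\subseteq y\subseteq z}w(y).$$
Equation (3.1) reads $U_Pu=U_Nv$, with $u,v$ extended by zero, and it splits according to the labels in $z$. The part containing $\mathcal S$ is solved by $u=v=1$. On any full cube, including $2^V$, the functions $u=U_N1$ and $v=U_P1$ are a positive solution, because the two operators commute.

The part with labels $L_C$ has support $(2^C\setminus\{C\})\times2^{V\setminus C}$. If $C$ meets exactly one of $P,N$, then exactly one side is positive at $V\cup L_C$, and there is no solution. Otherwise it suffices to solve the equation on $2^C$ with support $2^C\setminus\{C\}$, and to multiply by the solution on $2^{V\setminus C}$.

If $C$ meets neither set, take $u=v=1$ on the support. If it meets both, the families
$$\{y:C\setminus P\subseteq y\subsetneq C\}\quad\text{and}\quad\{y:C\setminus N\subseteq y\subsetneq C\}$$
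are disjoint and nonempty. Choose $w>0$ on the proper subsets of $C$ with total weight $1$ on each family, and put $w(C)=-1$. Then $u=U_Nw$ and $v=U_Pw$ vanish at $C$, are positive elsewhere, and solve the equation.

By Theorem 3.1, the model is $\boldsymbol p$-partially identifiable exactly when the formula is unsatisfiable. ∎

**Proof of Proposition 3.2.** The columns are $\mathcal S$ and all sets of size at most two.

*Nonidentifiability.* Put $f=b(0.5)$ and $e=\frac19b(0.1)$. Then $f+e=\frac{10}9b(0.46)$ and $f-4e=\frac59b(0.82)$. Identify symmetric tensors with forms in the commuting variables $e,f$. If all items have the same parameters, and mass $w_k$ is spread evenly over the columns of size $k$, then (2.2) becomes $\sum_kw_k\,b(\theta^0)^{5-k}b(\theta^1)^k$. Direct expansion gives
$$\begin{aligned}&84(f+e)^5+60(f+e)^4(f-4e)+80(f+e)^3(f-4e)^2+(f-4e)^5\\&\qquad=100e^5+4000e^4f+1000e^3f^2+225f^5.\end{aligned}$$
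Both sides have positive weights exactly at $k=0,1,2,5$. After normalization, they are equivalent points with $(\theta_j^0,\theta_j^1)=(0.46,0.82)$ and $(0.1,0.5)$.

*Absence of trades.* Suppose $(A,B)$ is a trade. By symmetry assume $|A^0|\ge|B^0|$, so that $|B^0|\le2$. The left side of (3.1) is positive

- at $\mathcal S\setminus\{j\}$ exactly when $j\in A^1$ or $|A^0\setminus\{j\}|\ge2$;
- at $\mathcal S\setminus w$, for a pair $w$, exactly when $w\subseteq A^1$ or $A^0\not\subseteq w$.

The same holds for the right side with $B$ in place of $A$.

If $|A^0|\le1$, the first statement gives $A^1=B^1$. Both sets are then empty, so $|A^0|=1$. Choose a pair $w\supseteq B^0$ disjoint from $A^0$. If instead $|A^0|\ge2$, choose a pair $w\supseteq B^0$ that meets $A^0\cup B^0$ and does not contain $A^0$. In either case only the left side is positive at $\mathcal S\setminus w$, a contradiction. ∎

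## Section B: Proofs of the Results in Section 4

Put $Z_\alpha=\mathcal S\setminus x_\alpha$ and $s_{j,\alpha}=c_j-\theta_{j,\alpha}$, which is positive exactly for $j\in Z_\alpha$. For fixed $c_1,\dots,c_J$, the distribution of $\boldsymbol R$ determines and is determined by the polynomial
$$E\prod_j\{1+(c_j-R_j)t_j\}=\sum_\alpha p_\alpha\prod_{j\in Z_\alpha}(1+s_{j,\alpha}t_j).\tag{B.1}$$

**Proof of Theorem 4.1(a).** For each condition we select disjoint pairs of classes and perturb the following base point. All $c_j$ equal $3/4$. The entries $\theta_{j,\alpha}$ with $j\notin x_\alpha$ equal $1/4$ for $\alpha_0$ and its partner, if it has one, and $1/2$ for all other classes.

Paired classes then have equal parameters wherever their columns agree. We alter only proportions, the $c_j$, and entries at items where a paired class differs from its partner. Every inequality in (2.1) that compares such an entry with another parameter is strict, so small changes remain in $\mathcal T(\Gamma)$.

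*Failure of (M1).* Pair two classes that violate it. Up to a common factor, their contribution to (B.1) is
$$p(1+st_j)+p'(1+s't_i),$$
where a linear term is absent if the corresponding set difference is empty. Move a small amount of mass from $p'$ to $p$, and adjust $s,s'$ to preserve $ps$ and $p's'$. This gives a different equivalent point.

*Failure of (M2).* Assume (M1) holds and (M2) fails at $j$. Pair each column $x\ni j$ with a column $x\setminus\{i,j\}$, where $i\in x\setminus\{j\}$ may depend on $x$. The pairs are disjoint by (M1). On the items $j,i$, a pair contributes
$$p\,b(c_j)\otimes b(c_i)+p'\,b(g)\otimes b(g),\qquad g\in\{1/4,1/2\}.$$
Fix $\bar c_j$ slightly above $c_j$ and write $b(c_j)=\lambda b(\bar c_j)+(1-\lambda)b(g)$. The contribution becomes
$$\lambda p\,b(\bar c_j)\otimes b(c_i)+b(g)\otimes\{(1-\lambda)p\,b(c_i)+p'b(g)\}.$$
The vector in braces is a positive multiple of $b(\bar g)$ with $\bar g$ close to $g$. Doing this in every pair gives an equivalent point with $\bar c_j\ne c_j$. ∎

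The sufficiency proofs use the following lemma. Its triangularity step comes from [6].

**Lemma B.1.** *Take two equivalent points and pairwise disjoint item sets $\{j\},T,U_1,U_2$, with $c_h=\bar c_h$ for $h\in T$. Consider the classes whose columns avoid $T$. Let $m'$ be their number, $m_j$ the number whose columns contain $j$, and $r_k$ the number of their distinct traces on $U_k$. If $r_1+r_2+m_j\ge2m'+1$, then $c_j=\bar c_j$.*

*Proof.* Otherwise we may assume $c_j>\bar c_j$. Consider the matrix
$$M(\boldsymbol a,\boldsymbol a')=E\Big[(c_j-R_j)\prod_{h\in T}(c_h-R_h)\,I(\boldsymbol R_{U_1}=\boldsymbol a,\ \boldsymbol R_{U_2}=\boldsymbol a')\Big].$$
At the first point, only $m'-m_j$ classes contribute, each by a matrix of rank at most one. Thus $\operatorname{rank}M\le m'-m_j$.

At the second point, $M=\Phi_1\Lambda\Phi_2^\top$. Here $\Lambda$ is an $m'\times m'$ diagonal matrix with positive diagonal, and $\Phi_k$ has columns $\bigotimes_{h\in U_k}b(\bar\theta_{h,\alpha})$.

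Choose one class for each trace on $U_k$. The function $\prod_{h\in Z_\alpha\cap U_k}(\bar c_h-R_h)$ has nonzero mean in class $\beta$ exactly when $Z_\alpha\cap U_k\subseteq Z_\beta\cap U_k$. Ordered by trace size, these means form a triangular matrix with nonzero diagonal. Hence $\operatorname{rank}\Phi_k\ge r_k$.

Sylvester's rank inequality now gives $\operatorname{rank}M\ge r_1+r_2-m'>m'-m_j$, a contradiction. ∎

**Proof of Proposition 4.1.** Part (b) is Lemma B.1 with $T=\varnothing$. Necessity in (a) follows from Theorem 4.1(a).

For sufficiency, the $c_j$ and hence the polynomial (B.1) are known. We recover the classes in order of decreasing $|Z_\alpha|$. Subtract from (B.1) all classes with $|Z_\beta|>|Z_\alpha|$. Each remaining $\beta\ne\alpha$ has $|Z_\alpha\setminus Z_\beta|\ge|Z_\beta\setminus Z_\alpha|$, so (M1) gives $|Z_\alpha\setminus Z_\beta|\ge2$.

Only $\alpha$ therefore contributes to the monomials with supports $Z_\alpha$ and $Z_\alpha\setminus\{j\}$, for $j\in Z_\alpha$. The ratio of their coefficients is $s_{j,\alpha}$. The first coefficient, $p_\alpha\prod_{j\in Z_\alpha}s_{j,\alpha}$, then determines $p_\alpha$. ∎

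**Proof of Theorem 4.1(b).** Assume (C3) and (M2). Of two distinct classes, one has a column $x$ with $x\not\preceq y$, where $y$ is the column of the other. Then $x\setminus y$ meets both $S_1$ and $S_2$, so (M1) holds. By Proposition 4.1(a), it suffices to show that $D=\{j:c_j\ne\bar c_j\}$ is empty for any two equivalent points.

*Step 1: the structure forced by an item of $D$.* Lemma B.1 with $T=\varnothing$ and $U_k=S_k$ shows that $D\subseteq S_1\cup S_2$.

Let $j\in D\cap S_1$. The lemma with $U_1=\mathcal S\setminus(S_2\cup\{j\})$ and $U_2=S_2$ gives $r(U_1)\le m-|\mathcal C_j|$. The columns omitting $j$ already have that many distinct traces on $U_1$. So each column $x\ni j$ shares its trace with a unique column $x^-$ omitting $j$. By (C3),
$$x^-=x\setminus(\{j\}\cup\Delta_x),\qquad\varnothing\ne\Delta_x\subseteq S_2.\tag{B.2}$$
The same conclusion holds with $S_1$ and $S_2$ exchanged.

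*Step 2: a minimal column.* Suppose $D\ne\varnothing$, and by symmetry fix $j\in D\cap S_1$. By (M2), some column $y\ni j$ has $|\Delta_y|\ge2$. Choose such a $y$ minimal for $\preceq$, and fix distinct $i,i'\in\Delta_y$. Put $T=\mathcal S\setminus(y\cup D)$, and let $\Omega'$ be the set of columns avoiding $T$.

*Claim 1: every $z\in\Omega'$ that meets $\Delta_y$ contains $j$.* The items of $(z\setminus y)\cap S_2$ lie in $D$. Removing them one at a time by Step 1 gives a column $z_0$ with $z_0\cap S_2=z\cap y\cap S_2$. Thus $z_0\preceq z$, $z_0\preceq y$ and $z_0\not\preceq y^-$. Read on $S_1$, these relations give $j\in z_0$ and then $j\in z$.

*Claim 2: no $z\in\Omega'$ has $z\cap S_2=(y\cap S_2)\setminus\{i\}$.* Such a $z$ satisfies $z\prec y$ and contains $i'$, so it contains $j$ by Claim 1. Comparison on $S_1$ gives $z^-\prec y^-$. Hence $i'\notin z^-$, and some $k\in S_2$ lies in $y^-\setminus z^-$. This $k$ differs from $i$ and $i'$ and belongs to $z$. So $\{i',k\}\subseteq\Delta_z$, contradicting the minimality of $y$.

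*Step 3: counting traces.* Let $m'=|\Omega'|$, and let $m_i,m_j$ count the columns of $\Omega'$ containing $i,j$ respectively. Take
$$U_1=(S_1\cup\{i\})\setminus(T\cup\{j\}),\qquad U_2=S_2\setminus(T\cup\{i\}).$$
By Claim 1, exactly $m'-m_j+m_i$ columns of $\Omega'$ contain both or neither of $i,j$. They have distinct traces on $U_1$. By Claim 2, the columns of $\Omega'$ omitting $i$, together with $y$, give $m'-m_i+1$ distinct traces on $U_2$. Therefore $r_1+r_2+m_j\ge2m'+1$, and Lemma B.1 gives $j\notin D$, a contradiction. ∎

**Proof of Theorem 4.1(c).** By (a) and (b), it suffices to show that (M1) implies (C3). Suppose $\Omega$ is closed under intersection, and let $x\not\subseteq x'$ be columns. Choose an inclusion-minimal column $w\subseteq x$ with $w\not\subseteq x'$. Condition (M1), applied to $w$ and $w\cap x'$, gives $|w\setminus x'|\ge2$.

Let $h\in w\setminus x'$. If a column $z$ contains $h$, then $z\cap w\not\subseteq x'$, so minimality gives $w\subseteq z$. Thus $h\in z$ if and only if $w\subseteq z$, and all items of $w\setminus x'$ have the same row in $\Gamma$.

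Consequently every nonempty difference $x\setminus x'$ contains two items with identical rows. Taking complements gives the same conclusion when $\Omega$ is closed under union. From each group of two or more identical rows, put one item in $S_1$ and another in $S_2$. Both sets induce the inclusion order on the columns, which are distinct by (M1). Hence (C3) holds. ∎

**Proof of Corollary 4.1.** The columns are closed under intersection and include $\mathcal S$. If $|x\setminus x'|=1$, then the columns $x$ and $x\cap x'$ differ in exactly one item. Hence (M1) is equivalent to the requirement that the columns of any two classes differ in at least two items.

Assume (M1). If no column omits exactly two items, then $x=\mathcal S$ verifies (M2) for every item. Suppose instead that $\mathcal S\setminus\{i,j\}$ is a column. Then $x\setminus\{i,j\}$ is a column for every column $x\ni j$, and (M1) forces $i\in x$. So (M2) fails. Theorem 4.1(c) now gives the first assertion.

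In the saturated case, let $\boldsymbol e_k$ be the $k$th unit vector. The profiles $\boldsymbol 0$ and $\boldsymbol e_k$ differ exactly on the items with $\boldsymbol q_j=\boldsymbol e_k$. Two copies of $I_K$ are therefore necessary for the first condition, and they clearly suffice. The column of $\boldsymbol 1-\boldsymbol e_k$ omits exactly the items requiring attribute $k$, and every profile other than $\boldsymbol 1$ lies below some $\boldsymbol 1-\boldsymbol e_k$. The second condition thus says that each attribute is required by at least three items. ∎
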